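\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\calD}{\mathcal D}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{A short proof that unstable structures have many ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Shelah proved that if the Continuum Hypothesis fails, then an
unstable structure of cardinality at most $2^{\aleph_0}$ has
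$2^{2^{\aleph_0}}$ nonisomorphic ultrapowers by ultrafilters on~$\bbN$. We give
a short proof of this theorem and of its versions for ultraproducts and for
metric structures. The proof needs no bound on the cardinality, and it produces
one family of ultrafilters that works for all unstable structures at once.
\end{abstract}

\maketitle

\section{Introduction}

To what extent does an ultrapower $\prod_{\cU}A$ depend on the nonprincipal
ultrafilter $\cU$ on $\bbN$? Suppose that $A$ has a countable signature and
cardinality at most $\fc=2^{\aleph_0}$. If the Continuum Hypothesis (CH) holds,
or if the theory of $A$ is stable, then the ultrapower is saturated and its
isomorphism type does not depend on $\cU$ (see \cite{CK} and \cite{FHS2}).

In the remaining case it does. Shelah \cite[Chapter~VI]{Sh:c} and Dow
\cite{Dow} showed that the coinitiality of the nonstandard part of
$\prod_{\cU}(\bbN,<)$ can be any uncountable regular cardinal $\leq\fc$, and
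this cardinal can be read off the ultrapower of an unstable structure (see also
\cite[\S2]{FHS1}). When $\fc=\aleph_2$ this distinguishes just two ultrapowers.
Kramer, Shelah, Tent and Thomas \cite{KSTT} obtained $2^{\fc}$ ultrapowers of
$(\bbN,<)$. Farah and Shelah then established their dichotomy by proving the
following for $|A|\leq\fc$ (\cite[Theorem~1]{FS}).

\begin{theorem}\label{T1}
Suppose that CH fails, and let $A$ be a structure with unstable theory. Then the
ultrapowers of $A$ by nonprincipal ultrafilters on $\bbN$ fall into exactly
$2^{\fc}$ isomorphism classes.
\end{theorem}

The proof in \cite{FS} plants a copy of a given linear order $I$ somewhere in an
ultrapower. Since an isomorphism may move this copy, one has to bound the number
of essentially different orders planted in a single model. This is done with
invariants defined over the submodels in a filtration, in three cases according
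to the cofinality of the size of the model
(\cite[\S2.2 and \S\S3.3--3.5]{FS}).

We avoid this step altogether by placing the reverse of $I$ \emph{immediately
above the standard numbers} in $\prod_{\cU}(\bbN,<)$. It then reappears
immediately above every increasing $\bbN$-chain in every ultraproduct by $\cU$.
An isomorphism sends an $\bbN$-chain to an $\bbN$-chain, so it brings the two
linear orders to the same place, where they can be compared directly. The size
of the model plays no role, and we obtain a stronger statement.

\begin{theorem}\label{T2}
Suppose that CH fails. There are nonprincipal ultrafilters $\cU_\xi$, for
$\xi<2^{\fc}$, on $\bbN$ with the following property. If $A_n$ and $B_n$, for
$n\in\bbN$, are structures of one signature, $\xi\neq\eta$, and the theory of
$\prod_{\cU_\xi}A_n$ is unstable, then
$\prod_{\cU_\xi}A_n\not\cong\prod_{\cU_\eta}B_n$.
\end{theorem}

The metric case (\cite[Theorems~3 and~6.1]{FS}) does not require a second
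construction of ultrafilters.

\begin{theorem}\label{T3}
Theorems~\ref{T1} and~\ref{T2} hold for metric structures, with the same
ultrafilters $\cU_\xi$.
\end{theorem}

\subsection*{Organization of the paper}
In \S\ref{S.orders} we say when two linear orders are linked and find $2^{\fc}$
pairwise unlinked orders. In \S\ref{S.representing} we say when an ultrafilter
represents an order, and show that an isomorphism of unstable ultraproducts
links the represented orders. The ultrafilters are built in
\S\ref{S.construction}. Theorems~\ref{T1} and~\ref{T2} are deduced in
\S\ref{S.proof}, and Theorem~\ref{T3} in \S\ref{S.metric}. The sources of
borrowed ideas are given at the start of
\S\S\ref{S.orders}--\ref{S.construction}. The only results quoted in the proofs
are \L o\'s's theorem, the countable saturation of ultraproducts, the
equivalence of instability with the order property, and Solovay's theorem on
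splitting stationary sets.

\subsection*{Notation and terminology}
For a linear order $I$, its reverse is $I^*$, its cofinality is $\cf(I)$, and a
\emph{tail} of $I$ is a set of the form $\{i\colon i\geq i_0\}$. The ordered sum
$\sum_{\alpha<\kappa}I_\alpha$ is the disjoint union of the $I_\alpha$, with
$I_\alpha$ preceding $I_\beta$ when $\alpha<\beta$. The sections of
$R\subseteq I\times J$ are $R_i=\{j\colon(i,j)\in R\}$ and
$R^j=\{i\colon(i,j)\in R\}$.

Ultrafilters may be principal unless we say otherwise. We read
$(\forall^{\calD}x)$ as `for $\calD$-almost all $x$.' The image of an
ultrafilter $u$ under a map $\pi$, and the limit of ultrafilters $u_x$ along an
ultrafilter $\calD$, are the ultrafilters
\[
\pi(u)=\{Z\colon\pi^{-1}(Z)\in u\},\qquad
\lim_{x\to\calD}u_x=\{Z\colon(\forall^{\calD}x)\,Z\in u_x\}.
\]

\section{Linked linear orders}\label{S.orders}

The ideas of this section are Shelah's. Unlinked orders are a variant of his
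contradictory orders \cite{Sh:12}, and tameness is extracted from his weakly
skeleton like sequences. The club argument and the iterated sums below come from
\cite[\S3]{Sh:e}; see also \cite[Lemmas~2.2 and~3.6]{FS}.

\begin{definition}
A subset $Y$ of a linear order $I$ is \emph{tame} if there is a countable
$S\subseteq I$, called a \emph{support} of $Y$, such that
\[
i\in Y\iff j\in Y\qquad\text{whenever $i<j$ and $[i,j]\cap S=\emptyset$.}
\]
Linear orders $I$ and $J$ of uncountable cofinality are \emph{linked} if there
is $R\subseteq I\times J$ such that every $R_i$ is tame and includes a tail of
$J$, while every $R^j$ is tame and disjoint from a tail of $I$.
\end{definition}

Tameness is preserved by complements, countable unions, reversal of the order,
and restriction to a convex subset. Being linked is symmetric, as one sees by
transposing the complement of $R$.

\begin{lemma}\label{L.base}
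The well-orders $\aleph_1$ and $\aleph_2$ are not linked.
\end{lemma}

\begin{proof}
If each $R_i$, for $i<\aleph_1$, includes a tail of $\aleph_2$, then some $j$
belongs to all of them. Thus $R^j$ is all of $\aleph_1$.
\end{proof}

\begin{lemma}\label{L.reflect}
Let $\kappa$ be an uncountable regular cardinal, and let $I_\alpha$ and
$J_\alpha$, for $\alpha<\kappa$, have uncountable cofinality. If
$I=\sum_{\alpha<\kappa}I_\alpha^*$ and $J=\sum_{\alpha<\kappa}J_\alpha^*$ are
linked, then there is a club $C\subseteq\kappa$ such that $I_\delta$ and
$J_\delta$ are linked for every $\delta\in C$ of uncountable cofinality.
\end{lemma}

\begin{proof}
Let $R$ link $I$ and $J$, and choose points $x_\alpha\in I_\alpha$ and
$y_\alpha\in J_\alpha$. For each $\alpha$, all large enough $\delta<\kappa$
satisfy
\[
J_\delta\subseteq R_{x_\alpha}\qquad\text{and}\qquad
I_\delta\cap R^{y_\alpha}=\emptyset.
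\]
Hence there is a club $C$ of $\delta$ that satisfy this for all $\alpha<\delta$.

Let $\delta\in C$ have uncountable cofinality and let $i\in I_\delta$. Since
$\cf(\delta)$ and $\cf(J_\delta)$ are uncountable, there are $\alpha<\delta$ and
$j_0\in J_\delta$ such that the interval $[y_\alpha,j_0]$ of $J$ misses a
support of $R_i$. As $y_\alpha\notin R_i$, the set $R_i$ is disjoint from this
interval, which includes a tail of $J_\delta$ because the summands are reversed.
Likewise, for $j\in J_\delta$ the set $R^j$ contains $x_\alpha$ for all
$\alpha<\delta$, and so it includes a tail of $I_\delta$. Therefore
$(I_\delta\times J_\delta)\setminus R$ links $I_\delta$ and $J_\delta$.
\end{proof}

\begin{prop}\label{P.orders}
For every cardinal $\lambda\geq\aleph_2$ there is a family of $2^\lambda$
pairwise unlinked linear orders, each of cardinality at most $\lambda$ and of
uncountable cofinality.
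\end{prop}

\begin{proof}
Call a cardinal $\mu$ \emph{attained} if there is such a family indexed by
$\mu$. We claim that if $\kappa\in[\aleph_2,\lambda]$ is regular and $\mu_\xi$
is attained for every $\xi<\kappa$, then so is $\prod_{\xi<\kappa}\mu_\xi$.

Let $K_{\xi,\nu}$, for $\nu<\mu_\xi$, be the given families. A stationary subset
of $\kappa$ splits into $\kappa$ stationary sets (\cite[Theorem~8.10]{Jech}), so
there is $\rho\colon\kappa\to\kappa$ that takes each value at stationarily many
ordinals of cofinality $\aleph_1$. For $g\in\prod_{\xi<\kappa}\mu_\xi$ let
\[
\textstyle I_g=\sum_{\alpha<\kappa}K_{\rho(\alpha),\,g(\rho(\alpha))}^*.
\]
This order has cardinality at most $\lambda$ and cofinality $\kappa$. If
$g(\xi)\neq g'(\xi)$, then every club contains a $\delta$ of cofinality
$\aleph_1$ with $\rho(\delta)=\xi$, so $I_g$ and $I_{g'}$ are not linked by
Lemma~\ref{L.reflect}. This proves the claim.

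By Lemma~\ref{L.base} the cardinal $2$ is attained, and hence so is $2^\kappa$
for every regular $\kappa\in[\aleph_2,\lambda]$. Finally, let
$\kappa=\max(\aleph_2,\cf(\lambda))$ and write $\lambda$ as a sum of $\kappa$
regular cardinals $\lambda_\xi\in[\aleph_2,\lambda]$, with repetitions allowed.
Then $\prod_{\xi<\kappa}2^{\lambda_\xi}=2^\lambda$ is attained.
\end{proof}

\section{Representing linear orders in unstable ultraproducts}
\label{S.representing}

Here we refine the argument that recovers the coinitiality of the nonstandard
numbers from an ultraproduct. The device of continuing a chain to nonstandard
indices is taken from that argument (\cite[Chapter~VI]{Sh:c}, \cite{Dow},
\cite[\S2]{FHS1}).

\begin{definition}\label{D.represents}
Let $I$ have uncountable cofinality. An ultrafilter $\cU$ on $\bbN$
\emph{represents} $I$ if there are functions $f_i\colon\bbN\to\bbN$, for
$i\in I$, such that $\lim_{n\to\cU}f_i(n)=\infty$ for all $i$ and the following
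holds. For every sequence $X_l$, $l\in\bbN$, of subsets of $\bbN$ the set
\begin{equation}\label{E.Y}
Y=\{i\in I\colon(\forall^{\cU}n)\ n\in X_{f_i(n)}\}
\end{equation}
is tame, and it includes a tail of $I$ if all $X_l$ belong to $\cU$.
\end{definition}

Such a $\cU$ is nonprincipal. In the language of nonstandard analysis, the $f_i$
are infinite integers, every internal set has a tame trace on them, and an
internal set that includes $\bbN$ contains $f_i$ for all large enough $i$.

Given a formula $\phi(\bar x,\bar y)$ with $\bar x$ and $\bar y$ of equal
length, write $\bar a\prec_\phi\bar b$ for
$\phi(\bar a,\bar b)\land\lnot\phi(\bar b,\bar a)$. A \emph{$\phi$-chain} is a
finite or infinite sequence $\bar b_0,\bar b_1,\dots$ such that
$\bar b_k\prec_\phi\bar b_l$ whenever $k<l$. A complete theory is unstable if
and only if, for some $\phi$, its models have $\phi$-chains of every finite
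length (\cite[Theorem~II.2.13]{Sh:c}).

\begin{lemma}\label{L.chain}
Suppose that $\cU$ represents $I$ and that $\bar b_l$, for $l\in\bbN$, is a
$\phi$-chain in $M=\prod_{\cU}A_n$. Then there are tuples $\bar a_i$, for
$i\in I$, in $M$ such that:
\begin{enumerate}
\item $\bar b_l\prec_\phi\bar a_i$ for all $l$ and $i$.
\item For every formula $\psi(\bar x,\bar d)$ with parameters in $M$, the set
$\{i\colon M\models\psi(\bar a_i,\bar d)\}$ is tame, and it includes a tail of
$I$ if $M\models\psi(\bar b_l,\bar d)$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose representing sequences $(\bar b_l(n))_n$. Let $h(n)$ be the largest
$m\leq n$ such that $\bar b_0(n),\dots,\bar b_m(n)$ is a $\phi$-chain in $A_n$.
By \L o\'s's theorem $\lim_{n\to\cU}h(n)=\infty$. Put
\begin{equation}\label{E.a}
\bar c_l(n)=\bar b_{\min(l,h(n))}(n),\qquad
\bar a_i(n)=\bar c_{f_i(n)}(n).
\end{equation}
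For fixed $l$ and $i$, almost all $n$ satisfy $l<\min(f_i(n),h(n))$, and hence
$\bar b_l(n)\prec_\phi\bar a_i(n)$. This gives (1). Since $(\bar c_l(n))_n$ also
represents $\bar b_l$, clause (2) is Definition~\ref{D.represents} applied to
$X_l=\{n\colon A_n\models\psi(\bar c_l(n),\bar d(n))\}$.
\end{proof}

\begin{prop}\label{P.link}
Suppose that $\cU$ represents $I$ and $\cU'$ represents $J$. If
$\prod_{\cU}A_n$ and $\prod_{\cU'}B_n$ are isomorphic and their theory is
unstable, then $I$ and $J$ are linked.
\end{prop}

\begin{proof}
Identify the two ultraproducts with one structure $M$, and fix $\phi$ such that
$M$ has $\phi$-chains of every finite length. The reduct of $M$ to the symbols
of $\phi$ is $\aleph_1$-saturated (\cite[Theorem~6.1.1]{CK}), so there is a
$\phi$-chain $\bar b_l$, for $l\in\bbN$, in $M$. Apply Lemma~\ref{L.chain} to
this chain twice: with $\cU$ to get $\bar a_i$, for $i\in I$, and with $\cU'$ to
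get $\bar a'_j$, for $j\in J$. Let
\[
R=\{(i,j)\colon M\models\phi(\bar a'_j,\bar a_i)\}.
\]
All sections of $R$ are tame. Since $\phi(\bar b_l,\bar a_i)$ holds for all $l$,
the set $R_i$ includes a tail of $J$. Since $\lnot\phi(\bar a'_j,\bar b_l)$
holds for all $l$, the set $R^j$ is disjoint from a tail of $I$.
\end{proof}

\section{Constructing the ultrafilters}\label{S.construction}

\begin{prop}\label{P.construction}
Every linear order $I$ of cardinality at most $\fc$ and of uncountable
cofinality is represented by an ultrafilter on $\bbN$.
\end{prop}

The tameness in Definition~\ref{D.represents} corresponds to
\cite[Proposition~4.2]{FS}, which builds on \cite{KSTT}. The new requirement is
that the same functions satisfy the clause about tails. Instead of verifying a
finite intersection property, we define the ultrafilter as a limit
$\lim_{t\to w}\cU_t$. The ultrafilters $\cU_t$ are obtained by the method of
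independent families (\cite{Kunen}, \cite[\S VI.3]{Sh:c}; compare
\cite[Lemma~4.1]{FS}), and they do not depend on the ordering of~$I$. The
ultrafilter $w$ is built from the Fubini products used in iterated ultrapowers
(\cite[\S6.5]{CK}). This division of labour resembles the separation of
variables of Malliaris and Shelah \cite{MS}.

For a set $K$ let $P(K)$ be the set of finite partial functions from $K$ to
$\bbN$. It is a monoid, with identity $\emptyset$, under the operation of
overwriting:
\[
st=t\cup s\rs(K\setminus\dom(t)).
\]

\subsection{The ultrafilters $\cU_t$}

\begin{lemma}\label{L.Ut}
There are functions $f_i\colon\bbN\to\bbN$, for $i\in I$, and ultrafilters
$\cU_t$ on $\bbN$, for $t\in P(I)$, such that:
\begin{enumerate}
\item $(\forall^{\cU_t}n)\,f_i(n)=t(i)$ for all $i\in\dom(t)$.
\item For every $X\subseteq\bbN$ there is a countable $S\subseteq I$ such that
the truth of `$X\in\cU_t$' depends only on $t\rs S$.
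\end{enumerate}
\end{lemma}

\begin{proof}
Ignoring its order, regard $I$ as a subset of $\bbR$. List as $g_n$, for
$n\in\bbN$, the step functions from $\bbR$ to $\bbN$ with finitely many
breakpoints, all rational, and let $f_i(n)=g_n(i)$. Then for every $p\in P(I)$
the set
\[
[p]=\{n\colon f_i(n)=p(i)\text{ for all }i\in\dom(p)\}
\]
is nonempty. Let $\cJ$ be maximal among the ideals on $\bbN$ that contain no
$[p]$. Write $p\Vdash X$ if $[p]\setminus X\in\cJ$. The sets $X$ such that
$p\Vdash X$ form a proper filter, which increases with $p$. Say that $p$
\emph{decides} $X$ if $p\Vdash X$ or $p\Vdash\bbN\setminus X$.

Fix $X$. Every $p$ has an extension that decides $X$. Indeed, if
$Z=[p]\setminus X$ is not in $\cJ$, then by maximality $[q]\setminus Z\in\cJ$
for some $q$. In particular $[q]$ meets $[p]$, so $p\cup q$ is a function, and
$p\cup q\Vdash\bbN\setminus X$. As $P(S)$ is countable when $S$ is, closing off
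in countably many steps gives a countable $S\subseteq I$ such that every element
of $P(S)$ has an extension in $P(S)$ that decides~$X$.

Call $D\subseteq P(I)$ \emph{dense open} if it is closed under extensions and
contains an extension of every $p$. Such sets are nonempty and closed under
finite intersections, so some ultrafilter $\cG$ on $P(I)$ contains them all.
Define
\[
\cU_t=\{X\subseteq\bbN\colon(\forall^{\cG}p)\ pt\Vdash X\}.
\]
This is a proper filter containing $[t]$, so (1) holds. For $X$ and $S$ as
above, the set of $p$ such that $(pt)\rs S$ decides $X$ is dense open. To see
that it is dense, extend $(pt)\rs S$ to some $q\in P(S)$ that decides $X$; then
$qp$ extends $p$ and $(qpt)\rs S=q$. Consequently $\cU_t$ contains $X$ or its
complement, and $X\in\cU_t$ if and only if
$(\forall^{\cG}p)\ (pt)\rs S\Vdash X$. This condition depends only on $t\rs S$.
\end{proof}

\subsection{The ultrafilter $w$}
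For ultrafilters $u$ and $v$ on a monoid let
\[
uv=\{Z\colon(\forall^v t)(\forall^u s)\ st\in Z\}.
\]
Note that the \emph{right} factor gives the outer quantifier; apart from this,
it is the usual product of ultrafilters (\cite[Chapter~4]{HS}). The following
facts are seen by writing out the quantifiers. The product is associative, and
its identity $1$ is the principal ultrafilter at the identity of the monoid.
Images under monoid homomorphisms preserve products and limits. Finally,
\begin{equation}\label{E.cont}
\textstyle u\,(\lim_{x\to\calD}v_x)=\lim_{x\to\calD}(uv_x).
\end{equation}

Fix a strictly increasing cofinal sequence $e_\alpha$, for
$\alpha<\theta=\cf(I)$, in $I$. It divides $I$ into consecutive convex
\emph{blocks} $I_\alpha$ with $\max I_\alpha=e_\alpha$. Fix also
\begin{itemize}
\item a nonprincipal ultrafilter $\cV$ on $\bbN$,
\item an ultrafilter $\cF$ on the set of finite subsets of $I$ such that
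$(\forall^{\cF}T)\,i\in T$ for every $i\in I$, and
\item for each limit $\delta\leq\theta$, an ultrafilter $\calD_\delta$ on
$\delta$ containing all tails.
\end{itemize}
For any index $k$ let $v_k$ be the image of $\cV$ under $l\mapsto\{(k,l)\}$. We
multiply the $v_k$, for $k\in I$, first within each block and then along the
blocks. For $T=\{k_1<\dots<k_m\}\subseteq I$ let $v_T=v_{k_1}\cdots v_{k_m}$,
with $v_\emptyset=1$, and put
\[
z_\alpha=\lim_{T\to\cF}v_{T\cap I_\alpha}.
\]
For $\alpha\leq\beta\leq\theta$ define ultrafilters $w_{\alpha,\beta}$ on $P(I)$
by recursion on $\beta$:
\[
w_{\alpha,\alpha}=1,\qquad
w_{\alpha,\beta+1}=w_{\alpha,\beta}\,z_\beta,\qquad
w_{\alpha,\delta}=\lim_{\beta\to\calD_\delta}w_{\alpha,\beta}
\quad\text{for limit }\delta>\alpha.
\]
By induction, $w_{\alpha,\beta}$ concentrates on
$P(\bigcup_{\alpha\leq\gamma<\beta}I_\gamma)$. Induction on $\gamma$, with
\eqref{E.cont} at limit steps, gives
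\begin{equation}\label{E.split}
w_{\alpha,\gamma}=w_{\alpha,\beta}\,w_{\beta,\gamma}
\qquad\text{for }\alpha\leq\beta\leq\gamma\leq\theta.
\end{equation}
Let $w=w_{0,\theta}$.

Call $S\subseteq I$ \emph{closed} if $e_\alpha\in S$ whenever $S$ meets
$I_\alpha$. Every countable subset of $I$ is included in a countable closed set.
Given $S$, let $\pi(t)=t\rs S$. Let $\bullet$ be an index outside $I$, and for
$i\in I\setminus S$ let $\pi_i(t)$ be $t\rs(S\cup\{i\})$ with the index $i$
renamed $\bullet$. The maps $\pi$ and $\pi_i$ are monoid homomorphisms from
$P(I)$ to $P(S\cup\{\bullet\})$.

\begin{lemma}\label{L.w}
Let $S\subseteq I$ be closed.
\begin{enumerate}
\item If $i<j$ and $[i,j]\cap S=\emptyset$, then $\pi_i(w)=\pi_j(w)$.
\item If $i$ is greater than all elements of $S$, then
$\pi_i(w)=\pi(w)\,v_\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in I_\alpha\setminus S$. The maps $\pi_i$ and $\pi$ agree on
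$P(I\setminus I_\alpha)$, so by \eqref{E.split}
\[
\pi_i(w)=\pi(w_{0,\alpha})\,\pi_i(z_\alpha)\,\pi(w_{\alpha+1,\theta}).
\]
For a finite $T\subseteq I_\alpha$ containing $i$ we have
\[
\pi_i(v_T)=v_{\{k\in T\cap S\colon k<i\}}\;v_\bullet\;
v_{\{k\in T\cap S\colon k>i\}}.
\]
We pass to the limit along $\cF$ and draw two conclusions. First, if $j$ is as
in (1) and also lies in $I_\alpha$, then $\pi_i(z_\alpha)=\pi_j(z_\alpha)$. This
proves (1) within a block. Second, if no element of $S\cap I_\alpha$ precedes
$i$, then $\pi_i(z_\alpha)=v_\bullet\,\pi(z_\alpha)$ by \eqref{E.cont}, and
therefore
\begin{equation}\label{E.first}
\pi_i(w)=\pi(w_{0,\alpha})\,v_\bullet\,\pi(w_{\alpha,\theta}).
\end{equation}

Now let $j$ be as in (1), with $j\in I_\beta$ and $\beta>\alpha$. For
$\alpha\leq\gamma<\beta$ we have $e_\gamma\in[i,j]$, so the closed set $S$
misses $I_\gamma$. Hence $\pi(w_{\alpha,\beta})=1$. Moreover \eqref{E.first}
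applies both to $i$ in $I_\alpha$ and to $j$ in $I_\beta$, and with
\eqref{E.split} it gives
\[
\pi_i(w)=\pi(w_{0,\alpha})\,v_\bullet\,\pi(w_{\beta,\theta})=\pi_j(w).
\]

In (2), the closed set $S$ misses $I_\gamma$ for all $\gamma\geq\alpha$. Thus
$\pi(w_{\alpha,\theta})=1$ and $\pi(w_{0,\alpha})=\pi(w)$, and \eqref{E.first}
is the required equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.construction}]
Take $f_i$ and $\cU_t$ from Lemma~\ref{L.Ut} and let
\[
\cU=\lim_{t\to w}\cU_t.
\]
With $S=\emptyset$, Lemma~\ref{L.w}(2) reads $\pi_i(w)=v_\bullet$. So for every
$i$ and $l$, the value $t(i)$ is defined and greater than $l$ for $w$-almost all
$t$. By Lemma~\ref{L.Ut}(1) it follows that $\lim_{n\to\cU}f_i(n)=\infty$.

Let $X_l\subseteq\bbN$, for $l\in\bbN$, be given, and let $Y$ be as in
\eqref{E.Y}. By Lemma~\ref{L.Ut}(2) there is a countable closed $S$ such that,
for every $l$, the truth of `$X_l\in\cU_t$' depends only on $t\rs S$. Put
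\[
Q=\{r\in P(S\cup\{\bullet\})\colon\bullet\in\dom(r)\text{ and }
X_{r(\bullet)}\in\cU_{r\rs S}\}.
\]
For $i\in\dom(t)\setminus S$ we have
\[
(\forall^{\cU_t}n)\ n\in X_{f_i(n)}
\iff X_{t(i)}\in\cU_t\iff\pi_i(t)\in Q.
\]
Hence for $i\notin S$ we have $i\in Y$ if and only if $Q\in\pi_i(w)$. By
Lemma~\ref{L.w}(1), $Y$ is tame with support $S$. By Lemma~\ref{L.w}(2), for $i$
above $S$ we have
\[
i\in Y\iff(\forall^{\cV}l)(\forall^w t)\ X_l\in\cU_{t\rs S}
\iff(\forall^{\cV}l)\ X_l\in\cU.
\]
Since $\cf(I)$ is uncountable, a tail of $I$ lies above $S$. This tail is
included in $Y$ if all $X_l$ belong to $\cU$.
\end{proof}

\section{The proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S.proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $\fc\geq\aleph_2$, Proposition~\ref{P.orders} provides pairwise unlinked
orders $I_\xi$, for $\xi<2^{\fc}$, of cardinality at most $\fc$ and of
uncountable cofinality. By Proposition~\ref{P.construction} each $I_\xi$ is
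represented by an ultrafilter $\cU_\xi$. These ultrafilters have the required
property by Proposition~\ref{P.link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The ultrapowers $\prod_{\cU_\xi}A$ have the same theory as $A$, so they are
pairwise nonisomorphic by Theorem~\ref{T2}. There cannot be more isomorphism
classes, as there are only $2^{\fc}$ ultrafilters on $\bbN$.
\end{proof}

If each $A_n$ has a $\phi$-chain of length $n$, then every nonprincipal
ultraproduct of the $A_n$ has unstable theory. Thus Theorem~\ref{T2} also
contains the ultraproduct version of Theorem~\ref{T1}
(\cite[Theorem~5.1]{FS}).

\section{Ultraproducts of metric structures}\label{S.metric}

We use the logic of metric structures as in \cite{BYBHU}, where \L o\'s's
theorem and the countable saturation of ultraproducts can be found. Formulas
take values in $[0,1]$, and $\bar a\prec_\phi\bar b$ now means that
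$\phi(\bar a,\bar b)=0$ and $\phi(\bar b,\bar a)=1$. A complete theory is
unstable if and only if one of its models has an infinite $\phi$-chain for some
$\phi$ (\cite[\S5]{FHS2}).

\begin{proof}[Proof of Theorem~\ref{T3}]
No structures occur in \S\ref{S.orders} or \S\ref{S.construction}, so it
suffices to prove Proposition~\ref{P.link} for metric structures. As before,
identify the two ultraproducts with $M$, and use countable saturation to find a
$\phi$-chain $\bar b_l$, for $l\in\bbN$, in $M$.

View $M$ as $\prod_{\cU}A_n$. Let $h(n)$ be the largest $m\leq n$ such that
\[
\phi(\bar b_k(n),\bar b_l(n))\leq2^{-m}\quad\text{and}\quad
\phi(\bar b_l(n),\bar b_k(n))\geq1-2^{-m}
\]
for all $k<l\leq m$, and define $\bar c_l$ and $\bar a_i$ by \eqref{E.a}. Again
$\lim_{n\to\cU}h(n)=\infty$, and so $\bar b_l\prec_\phi\bar a_i$ for all $l$
and $i$.

Given a formula $\psi(\bar x,\bar d)$ and a rational $r$, let $Y_r$ be the set
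\eqref{E.Y} obtained from $X_l=\{n\colon\psi(\bar c_l(n),\bar d(n))<r\}$. Then
\[
\textstyle\{i\colon\psi(\bar a_i,\bar d)<1/2\}=\bigcup_{r<1/2}Y_r
\]
is a countable union of tame sets, hence tame. If $\psi(\bar b_l,\bar d)=0$ for
all $l$, then this set includes a tail of $I$, because $Y_{1/4}$ does. If
$\psi(\bar b_l,\bar d)=1$ for all $l$, then it is disjoint from a tail of $I$,
by the same argument for $1-\psi$.

Construct $\bar a'_j$, for $j\in J$, from $\cU'$ in the same way. Since
$\phi(\bar b_l,\bar a_i)=0$ and $\phi(\bar a'_j,\bar b_l)=1$ for all $l$, $i$
and $j$, the relation $\{(i,j)\colon\phi(\bar a'_j,\bar a_i)<1/2\}$ links $I$
and~$J$.
\end{proof}

\end{document}
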